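# Delayed onset and pattern selection of the Rayleigh–Taylor instability in a ramped three-component Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when, and with how many lobes, the Rayleigh–Taylor instability appears in a concentric three-component condensate whose scattering lengths are ramped slowly. The result is proved for the full nonlinear Gross–Pitaevskii equations, under explicit conditions on their static Bogoliubov spectrum. A seed of size $\delta$ breaks the rotational symmetry when the time integral of the growth rate reaches $\ln(1/\delta)$, which is a finite distance beyond the linear threshold. An $\ell$-fold seed always produces $\ell$ lobes, because the growth rate divided by the angular order is strictly decreasing. Broadband noise selects the order with the largest integrated rate. For thin interfaces we evaluate both laws in closed form. The selected order is then $1/\sqrt7$ of the capillary cutoff, whereas the fastest-growing order is $1/\sqrt3$ of it.

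## I. Introduction

The *Rayleigh–Taylor* instability (RTI) sets in when a light fluid supports a heavy one [1]. In immiscible Bose–Einstein condensates (BECs) it was predicted in Refs. [2,3] and has been observed in sodium [4]. Kadokura *et al.* [5] simulated it at circular and spherical interfaces and computed Bogoliubov growth rates at fixed parameters. Saboo *et al.* [6] considered three concentric components. They ramped one scattering length, found four-lobed patterns numerically, and gave a static criterion based on the density jump at an interface. Other instabilities of this arrangement have since been studied by simulation and linear analysis [7,8].

A static criterion does not say when a ramped condensate loses its symmetry, or into which pattern. In Ref. [6], for example, $a_{11}$ more than doubles before the interface deforms, although the criterion is met after a change of a few percent.

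Delayed loss of stability is well understood for ordinary differential equations [9]. For the dissipative Swift–Hohenberg equation a lower bound on the delay has been proved [10]. Mode selection by accumulated growth has been studied for the Eckhaus instability and in a holographic superfluid [11], and the classical RTI has been analysed under variable acceleration [12]. Adiabatic theorems for the Gross–Pitaevskii (GP) equation follow a ground state and do not treat a passage through instability [13]. We know of no earlier proof of the onset time or pattern for a ramped condensate.

In this paper we prove both. Three difficulties arise. There is no damping to remove the stable modes. Several angular orders are unstable at once. Finally, the order that appears is generally not the fastest-growing one, which is the order used in the usual proofs of nonlinear instability [14]. We overcome the last two with an exact inequality between growth rates, combined with weighted Fourier norms of the kind used for vortex sheets [15].

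Section II formulates the problem. Section III states the theorem, proves it for a symmetric seed (case-I) and for noise (case-II), and evaluates it for thin interfaces (case-III). Section IV concludes. Appendices A, B and C treat the normal modes, the concentric motion and the linear amplification.

## II. FORMULATION OF THE PROBLEM

In units with $\hbar=\omega=1$, where $\omega$ is the radial trap frequency, the planar GP equations are

$$
i\partial_t\psi_j=\Big[h_j+\sum_{j'=1}^3 g_{jj'}(\varepsilon t)|\psi_{j'}|^2\Big]\psi_j,\qquad h_j=-\frac{\nabla^2}{2m_j}+\frac{m_jr^2}{2}. \tag{1}
$$

The matrix $g(s)$ is symmetric, has non-negative entries, and is smooth in the slow time $s=\varepsilon t\in[0,S]$. The 200 ms ramps of Ref. [6] correspond to $\varepsilon\approx0.016$. The proofs hold for any number of components.

Let $\langle\cdot,\cdot\rangle$ be the $L^2$ product and $X$ the real Hilbert space with norm $\|\psi\|^2=\langle\psi,h\psi\rangle$. It splits into subspaces $X_\ell$ of functions $f_1(r)\cos\ell\varphi+f_2(r)\sin\ell\varphi$. We call $\ell$ the *order* and write $w_\ell$ for the part of $w$ in $X_\ell$.

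*Growth rates.* Let $U(s)$ be a smooth family of positive axisymmetric stationary states with fixed atom numbers and chemical potentials $\mu_j(s)$. At frozen $s$, a perturbation $u+iv$ obeys

$$
\partial_tu=L_-v,\qquad \partial_tv=-L_+u, \tag{2}
$$

where

$$
(L_-u)_j=\Big(h_j-\mu_j+\sum_{j'}g_{jj'}U_{j'}^2\Big)u_j,\qquad (L_+u)_j=(L_-u)_j+2\sum_{j'}g_{jj'}U_jU_{j'}u_{j'} .
$$

We denote the generator of Eq. (2) by $\mathcal G(s)$. Put $\gamma_0=0$, and for $\ell\ge1$ define $\gamma_\ell\ge0$ by

$$
\gamma_\ell(s)^2=\max\Big\{0,\ \sup_{u\in X_\ell\ \rm real}\frac{-\langle u,L_+u\rangle}{\langle u,L_-^{-1}u\rangle}\Big\}. \tag{3}
$$

**Proposition** (Appendix A). *(i) The largest growth rate of order $\ell\ge1$ is $\gamma_\ell$, and only finitely many orders are unstable for $s\in[0,S]$. (ii) If $1\le\ell<k$ and $\gamma_k>0$, then*

$$
\gamma_k/k<\gamma_\ell/\ell. \tag{4}
$$

Part (i) is the classical energy principle [16]. Part (ii) will control the nonlinear harmonics. It also shows that the axial symmetry is linearly unstable if and only if $\gamma_1>0$.

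The integrated rates are

$$
I_\ell(s)=\int_0^s\gamma_\ell(s')\,ds',\qquad I(s)=\max_\ell I_\ell(s).
$$

An order that attains the maximum is called a *leader* at $s$. We use three conditions.

- **(H1)** The state is stable as long as it stays concentric. That is, for all $s$, $\langle u,L_+u\rangle>0$ for every nonzero real $u\in X_0$ with $\langle U_j,u_j\rangle=0$ for each $j$.
- **(H2)** The order $\ell$ under consideration is stable for $s<s_\ell$ and unstable for $s>s_\ell$. For $s>s_\ell$ its largest growth rate is simple, apart from the cosine–sine degeneracy.
- **(H3)** Whenever $I(s)>0$, every $\gamma_k(s)$ is less than twice the growth rate of each leader. This is needed only for broadband noise, and only up to the onset.

All three concern static radial eigenvalue problems. Under (H2), the growing modes with rate $\gamma_\ell(s)$ form a plane $E_+(s)\subset X_\ell$. Their density modulations are proportional to $\cos\ell(\varphi-\varphi_0)$.

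*The concentric motion.* Let $\Phi(t)$ solve Eq. (1) with $\Phi(0)=U(0)$. It is axisymmetric for all times.

**Lemma 1** (Appendix B). *Under (H1) there are phases $\theta_j(t)$ such that, uniformly for $t\le S/\varepsilon$,*

$$
\|e^{-i\theta}\Phi-U(\varepsilon t)\|=O(\varepsilon),\qquad \dot\theta_j=-\mu_j+O(\varepsilon).
$$

*The seed.* Let $\zeta=h^{-2}\xi$, where $\xi$ is complex Gaussian white noise. Then $\zeta\in X$ almost surely, since ${\rm Tr}\,h^{-3}<\infty$. Fix $K>0$ and put $\delta=e^{-K/\varepsilon}$. The seeded solution $\Psi$ starts from $U(0)+\delta\zeta_\ell$ in case-I and from $U(0)+\delta\zeta$ in case-II. We follow the deviation

$$
w(n)=e^{-i\theta(n)}\,[\Psi(n)-\Phi(n)]
$$

at integer times $n$, and write $s_n=\varepsilon n$. Limits are taken as $\varepsilon\to0$. Statements involving $\zeta$ hold with probability tending to one, and constants $C,c>0$ do not depend on $\varepsilon$.

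Equation (1) is well posed in $X$, by a contraction argument in Strichartz norms [17]. The contraction is polynomial in $\psi$ and linear in $g$. The flow over a unit time is therefore analytic in the initial state and in $g$, with uniform bounds near the family $U(s)$. With Lemma 1 and gauge invariance, this gives

$$
w(n+1)=M_nw(n)+Q_n(w(n)),\qquad M_n=e^{\mathcal G(s_n)}+O(\varepsilon) \tag{5}
$$

in the operator norm on $X$. Here $Q_n$ is a sum of multilinear terms of degree $q\ge2$ with norms at most $C^q$.

Because $\Phi$ is axisymmetric, $M_n$ preserves each $X_\ell$. For the same reason, a term of degree $q$ sends the orders $\ell_1,\dots,\ell_q$ to the orders $|\pm\ell_1\pm\dots\pm\ell_q|$. We write $P(n,n')=M_{n-1}\cdots M_{n'}$.

**Lemma 2** (Appendix C). *Assume (H1).*

*(a) Uniformly in $\ell$ and in $n'\le n\le S/\varepsilon$,*

$$
\|P(n,n')|_{X_\ell}\|\le\exp\{[I_\ell(s_n)-I_\ell(s_{n'})+o(1)]/\varepsilon\}.
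$$

*For $\ell\ge1$ the inverse obeys the same bound.*

*(b) If $\ell$ satisfies (H2), $s>s_\ell$ and $n=\lfloor s/\varepsilon\rfloor$, then $\varepsilon\ln\|P(n,0)\zeta_\ell\|\to I_\ell(s)$. The angle between $P(n,0)\zeta_\ell$ and $E_+(s)$ tends to zero.*

## III. ANALYTICAL RESULTS

Define the onset time $T_d$ as the first $n$ with $\|w(n)\|\ge d$.

**Theorem.** *Assume (H1), and let $\ell$ and $s_*<S$ be as follows.*

- *Case-I: $\ell$ is the order of the seed, it satisfies (H2), and $I_\ell(s_*)=K$.*
- *Case-II: $I(s_*)=K$, the leader $\ell$ at $s_*$ is unique and satisfies (H2), and (H3) holds on $[0,s_*]$.*

*Then there are $d_1,C>0$ such that the following hold for each fixed $d<d_1$.*

1. *For every $s<s_*$, the deviation is exponentially small in $1/\varepsilon$ up to the time $s/\varepsilon$. If $s$ is close enough to $s_*$, then $\varepsilon\ln\|w(\lfloor s/\varepsilon\rfloor)\|\to I_\ell(s)-K$.*
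2. *The onset time satisfies $\varepsilon T_d\to s_*$.*
3. *The deviation at onset is an $\ell$-lobed Bogoliubov mode: ${\rm dist}\big(w(T_d),E_+(s_*)\big)\le Cd^2+o(1)$.*

In laboratory units, the onset time $T$ is thus given to leading order by

$$
\int_0^{T}\gamma_\ell\,dt=\ln(1/\delta). \tag{6}
$$

### A. Case-I: Instability induced by an $\ell$-fold seed

The solution keeps its $\ell$-fold symmetry, so only the orders $k\ell$ occur. For $0<x\le1$ define

$$
[w]_x=x^{-2}\|w_0\|+\sum_{k\ge1}x^{-k}\|w_{k\ell}\| .
$$

In each term of $Q_n$, the weight of an output is at most the product of the weights of the inputs. For outputs with $k\ge1$ this holds because orders at most add. For $k=0$ it holds because there are at least two inputs, each of weight at least $1/x$. A term of degree $q$ has at most $2^q$ output orders. Hence, uniformly in $x$,

$$
[Q_n(w)]_x\le C[w]_x^2\qquad\text{when }[w]_x\le c. \tag{7}
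$$

*Before the onset.* Fix a small $\eta>0$ and put

$$
x_n=\exp\{[I_\ell(s_n)-K+\eta]/\varepsilon\}.
$$

Consider the steps with $x_n\le1$. Equation (4) gives $\gamma_{k\ell}\le k\gamma_\ell$, so Lemma 2(a) implies $[P(n,n')w]_{x_n}\le e^{o(1)/\varepsilon}[w]_{x_{n'}}$. Summing Eq. (5) by Duhamel's formula gives

$$
[w(n)]_{x_n}\le e^{o(1)/\varepsilon}\Big(e^{-\eta/\varepsilon}\|\zeta_\ell\|+C\sum_{n'<n}[w(n')]^2_{x_{n'}}\Big).
$$

The sum has at most $S/\varepsilon$ terms, so by induction

$$
[w(n)]_{x_n}\le e^{-2\eta/(3\varepsilon)}. \tag{8}
$$

In particular $\|w-w_\ell\|\le x_n^2$ and $\|Q_n(w)\|\le Cx_n^2$. A source in $X_\ell$ at step $n'$ is amplified by at most $e^{o(1)/\varepsilon}x_n/x_{n'}$. Therefore

$$
w(n)=P(n,0)w(0)+O\big(x_n^2e^{o(1)/\varepsilon}\big). \tag{9}
$$

For $s_\ell<s<s_*$ and small $\eta$, Lemma 2(b) shows that the first term dominates. This proves statement 1.

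*Through the onset.* Put $\gamma=\gamma_\ell(s_*)$. By Eq. (4), $\gamma_{2\ell}<2\gamma$ and $\gamma_{k\ell}\le k\gamma_{2\ell}/2$ for $k\ge2$.

We use the norms of Appendix A, frozen at $s_*$. Let $a$ be the size of the part of $w_\ell$ in $E_+(s_*)$, and $b$ the norm of the rest of $w_\ell$. We can choose $\gamma/2<\beta<\beta_1<\gamma_1'<\gamma$ so that $e^{\mathcal G(s_*)}$ multiplies

- $a$ by $e^\gamma$, and $b$ by at most $e^\beta$;
- the norm on $X_{k\ell}$ by at most $e^{k\beta}$, for $k\ge2$;
- the norm on $X_0$ by at most $e^{2\beta}$.

In the window $|s_n-s_*|\le3\kappa$, the map $M_n$ differs from $e^{\mathcal G(s_*)}$ by at most $\chi$. We can make $\chi$ arbitrarily small by taking $\kappa$, and then $\varepsilon$, small. The constants $C$ below do not depend on $\kappa$.

Start at $n_0=\lfloor(s_*-\kappa)/\varepsilon\rfloor$, with $\eta\ll\kappa$. Equation (9) and Lemma 2(b) give

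$$
b_{n_0}\le\chi a_{n_0},\qquad e^{-2\eta/\varepsilon}\le a_{n_0}/x_{n_0}\le e^{-\eta/(2\varepsilon)} .
$$

For $n>n_0$ we redefine the weight, using a large constant $Z$:

$$
\tilde x_n=x_{n_0}e^{\beta_1(n-n_0)},\qquad x_n=\max\{Za_n,\tilde x_n\},\qquad Y_n=[w(n)-w_\ell(n)]_{x_n}.
$$

We claim that, as long as $a_n\le d_0$ for a small constant $d_0\le Z^{-2}$,

$$
b_n\le a_n,\qquad Y_n\le1/Z,\qquad a_{n+1}\ge e^{\gamma_1'}a_n. \tag{10}
$$

The first two inequalities hold at $n_0$, the second by Eq. (8). Suppose that they hold at step $n$, and that the third holds at all earlier steps. Then

$$
\tilde x_n/a_n\le\exp[2\eta/\varepsilon-(\gamma_1'-\beta_1)(n-n_0)].
$$

Thus $\tilde x_n\le a_n$ after $O(\eta/\varepsilon)$ steps. During those first steps $\tilde x_n^2/a_n$ is exponentially small, because $\eta\ll\kappa$. In either case $x_n^2\le a_n$.

It follows that $\|w\|\le Ca_n$, $\|Q_n(w)\|\le Ca_n^2$ and $[w]_{x_n}\le C/Z$. Equations (5) and (7) now give

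$$
\begin{aligned}
a_{n+1}&\ge(e^\gamma-C\chi-Ca_n)\,a_n,\\
b_{n+1}&\le e^\beta b_n+C(\chi+a_n)\,a_n,\\
Y_{n+1}&\le\big(e^{-2(\beta_1-\beta)}+C\chi\big)Y_n+C/Z^2 .
\end{aligned} \tag{11}
$$

The last line uses $x_{n+1}\ge e^{\beta_1}x_n$, which follows from the first. Choosing $Z$ large, and then $d_0$ and $\chi$ small, proves Eq. (10).

For small $\kappa$ we have $\varepsilon\ln a_{n_0}\simeq-\gamma\kappa$. Since $\gamma_1'>\gamma/2$, the amplitude $a_n$ passes $d_0$ within $3\kappa/\varepsilon$ steps. The norm $\|w\|$ is comparable to $a_n$ and grows by a bounded factor per step. So $T_d$ lies in the window if $d$ is less than a fixed small multiple of $d_0$. As $\kappa$ is arbitrary, statement 2 follows.

At $T_d$ we have $x_n=Za_n$, so $\|w-w_\ell\|\le Cd^2$. The first two lines of Eq. (11) give $b\le C(\chi+d)d$. As $\chi$ is arbitrary, statement 3 follows. ∎

No comparison between $\gamma_\ell$ and the largest growth rate was needed. A harmonic may grow much faster than the seeded order, but it never overtakes it.

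### B. Case-II: Instability induced by broadband noise

Two orders now also feed their difference, which Eq. (4) does not control. Condition (H3) takes its place.

The function $I$ is Lipschitz, and almost everywhere its derivative is the rate of a leader. Hence $\gamma_k\le2I'$ almost everywhere, for every $k$. Put

$$
x_n=\exp\{[I(s_n)-K+\eta]/\varepsilon\}.
$$

Lemma 2(a) then gives two bounds:

$$
\|P(n,0)w(0)\|\le x_ne^{[-\eta+o(1)]/\varepsilon},\qquad \|P(n,n')\|\le e^{o(1)/\varepsilon}(x_n/x_{n'})^2 .
$$

If $\|w(n')\|\le x_{n'}$ for all $n'<n$, Duhamel's formula and the second bound give Eq. (9) again. The first bound then yields $\|w(n)\|\le x_n$, provided $x_n\le e^{-\eta/\varepsilon}$. This closes the induction.

Near $s_*$ the order $\ell$ is the only leader. It therefore dominates the linear term of Eq. (9), and statement 1 follows from Lemma 2.

Let $\tilde w$ be the case-I solution with the seed $\delta\zeta_\ell$. Both $w$ and $\tilde w$ satisfy Eq. (9). Also $\max_{k\ne\ell}I_k(s_*)<K$. So for small $\kappa$, at $n_0=\lfloor(s_*-\kappa)/\varepsilon\rfloor$,

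$$
\varepsilon\ln\|w-\tilde w\|\le2[I_\ell(s_*-\kappa)-K]+o(1)=-2\gamma\kappa+o(\kappa)+o(1).
$$

By (H3) we can fix $\Gamma$ with $\max_k\gamma_k(s_*)<\Gamma<2\gamma$. While both solutions have size $O(d)$, we have $\|Q_n(w)-Q_n(\tilde w)\|\le Cd\|w-\tilde w\|$. For small $d$ and $\kappa$, the difference thus grows by at most $e^\Gamma$ per step in the frozen norms.

Up to the slow time $s_*+\kappa'$, its exponent is therefore at most $-2\gamma\kappa+o(\kappa)+\Gamma(\kappa+\kappa')$. This is negative when $\kappa'\ll\kappa$. By case-I, $\tilde w$ reaches the size $2d$ before $s_*+\kappa'$. The two solutions are thus exponentially close through the onset, and statements 2 and 3 carry over to $w$. ∎

Two consequences follow.

*A single lobe for small $K$.* At the threshold $s_1$ of order 1, the centrifugal term makes $L_+$ strictly positive on $X_k$ for $k\ge2$. If the ramp starts in the stable range and $K$ is small, only order 1 is unstable before $s_*$. Condition (H3) is then automatic, and the pattern is a sideways displacement.

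*Both interfaces deform at the same $s_*$.* A growing mode solves a linear system of ordinary differential equations in $r$. If $u$ vanished on an annulus, then $v=-L_+u/\gamma$ would vanish there too, and the mode would be zero. The density modulation is therefore present at both interfaces, with the same growth exponent. The second interface needs no threshold of its own.

### C. Case-III: Thin interfaces under a linear ramp

We now evaluate the theorem in the Thomas–Fermi approximation with sharp interfaces. This subsection is a calculation within that standard model, and we do not prove error bounds for it.

The pressure $\Pi=g_{jj}n_j^2/2$ is continuous to leading order. The mass densities at an interface are therefore $\rho_j=m_j\sqrt{2\Pi/g_{jj}}$. At the $p$-th interface, with radius $r_p$ and tension $\sigma_p$, define the Atwood and Bond numbers

$$
A=\frac{\rho_{p+1}-\rho_p}{\rho_{p+1}+\rho_p},\qquad B=\frac{(\rho_p+\rho_{p+1})\,r_p^3}{\sigma_p}.
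$$

Suppose that a ramp makes $A$ positive at one interface only. Take wavelengths long compared with the interface width and short compared with the layer thicknesses. The known dispersion relation [2,4,8], at wave number $\ell/r_p$, then reads

$$
\gamma_\ell^2=\ell\,(A-\ell^2/B)_+ . \tag{12}
$$

Let $A=\alpha t$, with $t$ measured from the neutral point. We assume $A\ll1$, so that $B$ is constant to leading order.

*The hypotheses.* A concentric rearrangement $r\mapsto R(r)$ has bulk energy

$$
\int\Big[\tfrac12\rho R^2+\frac{\Pi\, r}{RR'}\Big]2\pi r\,dr .
$$

This is strictly convex in $R$, whatever the order of the layers (an instance of displacement convexity [18]). The tension is a small correction, so (H1) holds. Equation (12) has one unstable branch per order and $A$ increases, so (H2) holds.

For (H3), put $\tau=AB$. Integrating Eq. (12) gives

$$
\int\gamma_k\,dt=\frac{2\sqrt k}{3\alpha}\,(A-k^2/B)_+^{3/2}.
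$$

A leader $\ell$ therefore maximizes $k(\tau-k^2)^3$. We treat smaller and larger orders separately.

- For $k\le\ell$, we have $k(\tau-k^2)^3\le\ell(\tau-\ell^2)^3$ and $\tau-k^2\ge\tau-\ell^2$. Hence $\gamma_k\le\gamma_\ell$.
- For $k>\ell$, note first that $\tau<16\ell^2$. Otherwise $2\ell$ would beat $\ell$, since $2\cdot12^3>15^3$. Every unstable $k$ is thus below $4\ell$, and $\gamma_k^2\le(k/\ell)\gamma_\ell^2<4\gamma_\ell^2$.

So (H3) holds as well.

*The onset.* Put $\Lambda=\ln(1/\delta)$. For an $\ell$-fold seed, Eq. (6) gives the Atwood number at onset:

$$
A_*(\ell)=\frac{\ell^2}{B}+\Big(\frac{3\alpha\Lambda}{2}\Big)^{2/3}\ell^{-1/3}. \tag{13}
$$

The first term is the static capillary threshold and the second is the delay. Noise selects the integer that minimizes Eq. (13). For large orders this is

$$
\ell_*=\Big(\frac{B^3\alpha^2\Lambda^2}{96}\Big)^{1/7},\qquad A_*=\frac{7\ell_*^2}{B}\approx1.90\,(\alpha\Lambda)^{4/7}B^{-1/7}. \tag{14}
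$$

At onset the capillary cutoff is $\sqrt{A_*B}=\sqrt7\,\ell_*$, and the fastest-growing order is $\sqrt{7/3}\,\ell_*$. The pattern thus has about 35% fewer lobes than the fastest-growing mode.

*Comparison with Ref. [6].* The onsets reported there occur at $a_{33}=73.7a_0$, $a_{11}=196.9a_0$ and $a_{22}=143.7a_0$. With $\rho_j\propto(m_j^3/a_{jj})^{1/2}$, these correspond to $A\approx0.08$, $0.16$ and $0.11$. All are well past the neutral point, as Eq. (13) requires.

In those three ramps the second interface lags the first by 11–12 ms. It lags by 11.2 ms after a sudden quench, when the couplings are constant. This agrees with a single mode deforming both interfaces.

Reference [6] mentions no added noise, and its square grid is a natural fourfold perturbation. Case-I suggests that this explains the four lobes. We offer this only as an interpretation, since grid error acts continuously and is not an initial seed.

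## IV. Conclusion

We have proved an onset law and a pattern selection rule for the RTI in a slowly ramped multicomponent condensate. They hold for the nonlinear GP equations at any interface thickness, and they replace the static density criterion by Eq. (6). For thin interfaces, the number of lobes grows as the $2/7$ power of the ramp rate and the Atwood number at onset as the $4/7$ power. Both predictions can be tested by varying the ramp time.

The theorem gives the onset time to leading order in $1/\varepsilon$ and follows the pattern up to a small fixed amplitude, so it does not describe developed mushrooms. We have checked (H1)–(H3) only in the thin-interface model. For a particular mixture they must be read from its radial Bogoliubov spectrum. Continuously acting noise and spherical interfaces are natural next cases.

## Appendix A: Normal modes

The stationary equation implies $U\in H^2$, continuously in $s$. Hence $L_\pm-h$ are bounded on both $L^2$ and $X$, and depend continuously on $s$.

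Each $U_j$ is positive, so it is the ground state of the $j$-th block of $L_-$. Thus $L_-\ge0$, with kernel spanned by the three $U_j$. The spectrum is discrete, so $ch\le L_-\le Ch$ on $\bigoplus_{\ell\ge1}X_\ell$, uniformly in $s$.

*Proof of the Proposition.* On $X_\ell$ with $\ell\ge1$, Eq. (2) becomes $L_-^{-1}\partial_t^2u=-L_+u$. This is a self-adjoint problem with discrete spectrum, and Eq. (3) is its Rayleigh principle. In particular $\gamma_\ell$ is continuous in $s$. Since $h\ge\ell+1$ on $X_\ell$, the operator $L_+$ is positive for all large $\ell$. This proves (i).

On radial profiles,

$$
L_\pm^{(\ell)}=L_\pm^{(0)}+\frac{\ell^2}{2mr^2},\qquad m={\rm diag}(m_j),
$$

with the same form domain for all $\ell\ge1$. Let $\ell<k$. Then $L_+^{(\ell)}<L_+^{(k)}$. Because $L_-^{(0)}\ge0$, we also have $L_-^{(k)}\le(k/\ell)^2L_-^{(\ell)}$, and therefore

$$
(L_-^{(k)})^{-1}\ge(\ell/k)^2(L_-^{(\ell)})^{-1}.
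$$

Insert the maximizer of order $k$ into the quotient (3) of order $\ell$. The result is $\gamma_\ell^2>(\ell/k)^2\gamma_k^2$, which proves (ii). ∎

*Adapted norms for $\ell\ge1$.* For $\beta>\gamma_\ell$ put

$$
|w|^2=\langle v,L_-v\rangle+\langle u,L_+u\rangle+2\beta^2\langle u,L_-^{-1}u\rangle . \tag{A1}
$$

By Eq. (3), $|w|^2\ge\langle v,L_-v\rangle+\beta^2\langle u,L_-^{-1}u\rangle$. We also have $L_+\ge h/2-Ch^{-1}$. Together these show that $|w|$ is equivalent to $\|w\|$. For $\beta=\gamma_\ell(s)+\eta$ the equivalence is uniform in $\ell$ and $s$.

The sum of the first two terms of Eq. (A1) is conserved by Eq. (2). Hence

$$
\big|\partial_t|w|^2\big|=4\beta^2|\langle u,v\rangle|\le2\beta|w|^2 ,
$$

and $e^{\pm\mathcal G}$ has norm at most $e^\beta$.

*The order zero.* By (H1) and discreteness of the spectrum, there is a constant $C_0$ such that, on $X_0$ and uniformly in $s$,

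$$
\langle u,L_+u\rangle+C_0\sum_j\langle U_j,u_j\rangle^2\ge c\|u\|^2 . \tag{A2}
$$

Define $|w|^2$ as the left side of Eq. (A2) plus $\langle v,L_-v\rangle+\eta_1^2\sum_j\langle U_j,v_j\rangle^2$. Only the last term changes under Eq. (2), and $\partial_t\langle U_j,v_j\rangle=O(\|u\|)$. So $|w|$ grows at a rate of at most $C\eta_1$, which can be made less than any given $\eta$.

*Splitting off the growing mode.* Assume (H2), and let $u_*$ maximize Eq. (3). The vectors $u_*\pm i\gamma_\ell L_-^{-1}u_*$ and their rotations span planes $E_\pm$, on which $\mathcal G=\pm\gamma_\ell$.

The form $\Omega(w,w')={\rm Im}\langle w,w'\rangle$ pairs $E_+$ with $E_-$ nondegenerately and vanishes on each of them. On their $\Omega$-orthogonal complement in $X_\ell$, Eq. (A1) applies with any positive $\beta$ above the second growth rate.

Let $a$ be the size of the part of $w$ in $E_+$, and $b$ the adapted norm of its part in $E_-$ and this complement. Then $e^{\mathcal G}$ multiplies $a$ by $e^{\gamma_\ell}$, and $b$ by at most $e^\beta$ with $\beta<\gamma_\ell$. All these norms can be chosen continuous in $s$.

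## Appendix B: Adiabatic following of the concentric state

We prove Lemma 1 by a modulated energy argument, in the spirit of Ref. [19]. Write $\Phi_j=e^{i\theta_j}(U_j+u_j+iv_j)$, with the phases fixed by $\langle U_j,v_j\rangle=0$. Put $y=\|u+iv\|$ and $\nu_j=\dot\theta_j+\mu_j$, and work while $y$ is small. Primes denote $d/ds$.

Conservation of the atom numbers gives $\langle U_j,u_j\rangle=O(y^2)$ and $\langle U_j,U_j'\rangle=0$. The real part of Eq. (1) reads, in the dual of $X$,

$$
\partial_tv=-L_+u-\nu(U+u)+O(y^2). \tag{B1}
$$

Pairing Eq. (B1) with $U_j$ gives $\nu_j=O(y)$.

Let $\mathcal E_s$ be the GP energy and $D=\mathcal E_s(\Phi)-\mathcal E_s(U)$. Then

$$
D=\langle u,L_+u\rangle+\langle v,L_-v\rangle+O(y^3),
$$

so Eq. (A2) gives $cy^2\le D\le Cy^2$. Both energies change only through the explicit dependence of $g$ on $s$. Hence

$$
\dot D=2\varepsilon\langle f,u\rangle+O(\varepsilon y^2),\qquad f_j=\sum_{j'}g'_{jj'}U_{j'}^2U_j .
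$$

Differentiating the stationary equation gives $L_+U'=\mu'U-f$. Pairing Eq. (B1) with $U'$ therefore yields

$$
\frac{d}{dt}\langle U',v\rangle=\langle f,u\rangle+O(y^2+\varepsilon y).
$$

For a large constant $C_1$, the quantity

$$
W=D-2\varepsilon\langle U',v\rangle+C_1\varepsilon^2
$$

is comparable to $y^2+\varepsilon^2$. The last two identities show that $\dot W\le C\varepsilon W$. Since $W(0)=C_1\varepsilon^2$, Gronwall's inequality gives $y=O(\varepsilon)$ for $t\le S/\varepsilon$. Then also $\nu_j=O(\varepsilon)$. ∎

## Appendix C: Linear amplification along the ramp

*Proof of Lemma 2(a).* Use the norms of Appendix A with the rate $\gamma_\ell(s)+\eta$. They are uniformly continuous in $s$. By Eq. (5), $M_n$ has norm at most $\exp[\gamma_\ell(s_n)+\eta+o(1)]$ from the norm at $s_n$ to the norm at $s_{n+1}$. For $\ell\ge1$ the same holds for $M_n^{-1}$. Multiply these bounds and let $\eta\to0$.

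*Proof of Lemma 2(b).* Fix $\bar s\in(s_\ell,s)$. On $[\bar s,s]$, use the continuous splitting of Appendix A. One step gives

$$
a_{\rm new}=e^{\gamma_\ell}a+o(1)(a+b),\qquad b_{\rm new}\le e^{\beta}b+o(1)(a+b),
$$

where $\gamma_\ell-\beta$ is bounded below by a positive constant. For any fixed $\lambda>0$, the cone $b\le\lambda a$ is therefore invariant when $\varepsilon$ is small. Inside it, $a$ is multiplied by $e^{\gamma_\ell+o(1)}$ at each step. Outside it, $b$ is multiplied by at most $e^{\beta+o(1)}$.

Take a unit vector of $E_+(\bar s)$ at the slow time $\bar s$. By part (a), its preimage at time zero has norm at most $\exp\{[I_\ell(\bar s)+o(1)]/\varepsilon\}$. By the cone estimate, its image at $s$ has $a\ge\exp\{[I_\ell(s)-I_\ell(\bar s)-o(1)]/\varepsilon\}$.

Now let $\bar s\downarrow s_\ell$, and write $P=P(n,0)$. We obtain a unit vector $e\in E_-(s)$, independent of $\zeta$, such that the functional $\Omega(e,P\,\cdot\,)$ on $X_\ell$ has norm at least $\exp\{[I_\ell(s)-o(1)]/\varepsilon\}$.

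The linearized GP flow preserves $\Omega$. The functional therefore equals $\Omega(z,\cdot)$ with $z=P^{-1}e$, and its norm is $\|h^{-1/2}z\|_{L^2}$. Part (a) gives the upper bound $\|h^{1/2}z\|_{L^2}\le\exp\{[I_\ell(s)+o(1)]/\varepsilon\}$. The interpolation inequality

$$
\|h^{-1/2}z\|_{L^2}\le\|h^{1/2}z\|_{L^2}^{3/5}\,\|h^{-2}z\|_{L^2}^{2/5}
$$

then yields $\|h^{-2}z\|_{L^2}\ge\exp\{[I_\ell(s)-o(1)]/\varepsilon\}$.

This last norm is the standard deviation of the centred Gaussian variable $\Omega(z,\zeta_\ell)=\Omega(e,P\zeta_\ell)$. With probability $1-O(\varepsilon)$, the variable exceeds $\varepsilon$ times its standard deviation in absolute value. Since $|\Omega(e,P\zeta_\ell)|\le C\|P\zeta_\ell\|$, we get the lower bound on $\|P\zeta_\ell\|$. Part (a) gives the matching upper bound.

Finally, suppose that $P\zeta_\ell$ lay outside the cone $b\le\lambda a$. By invariance, the solution would have been outside it throughout $[\bar s,s]$. Its exponent would then be at most

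$$
I_\ell(\bar s)+\int_{\bar s}^s\beta\,ds'<I_\ell(s),
$$

which contradicts the lower bound. As $\lambda$ is arbitrary, the angle to $E_+(s)$ tends to zero. ∎

## References

1. Lord Rayleigh, Proc. London Math. Soc. **14**, 170 (1883); G. I. Taylor, Proc. R. Soc. A **201**, 192 (1950).
2. K. Sasaki, N. Suzuki, D. Akamatsu, and H. Saito, Phys. Rev. A **80**, 063611 (2009).
3. S. Gautam and D. Angom, Phys. Rev. A **81**, 053616 (2010).
4. Y. Geng *et al.*, arXiv:2411.19807.
5. T. Kadokura, T. Aioi, K. Sasaki, T. Kishimoto, and H. Saito, arXiv:1111.1283.
6. A. Saboo, S. Halder, S. Das, and S. Majumder, Phys. Rev. A **108**, 013320 (2023); arXiv:2303.00797.
7. S. Giri, A. Saboo, H. S. Ghosh, Vipin, and S. Majumder, arXiv:2603.19207.
8. S. Giri, arXiv:2611.23171.
9. A. I. Neishtadt, Differ. Equ. **23**, 1385 (1987); N. Berglund and B. Gentz, arXiv:cond-mat/0110180.
10. F. Hummel, S. Jelbart, and C. Kuehn, arXiv:2207.03967.
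11. A. Asch, M. Avery, A. Cortez, and A. Scheel, arXiv:2309.14959; B.-X. Ge, arXiv:2608.14997.
12. D. L. Hill, A. K. Bhowmick, D. V. Ilyin, and S. I. Abarzhi, Phys. Rev. Fluids **4**, 063905 (2019).
13. Z. Gang and P. Grech, arXiv:1508.02351; S. Bachmann and S. Schraven, arXiv:2611.02231.
14. Y. Guo and W. A. Strauss, Commun. Pure Appl. Math. **48**, 861 (1995); E. Grenier, *ibid.* **53**, 1067 (2000).
15. R. E. Caflisch and O. F. Orellana, Commun. Pure Appl. Math. **39**, 807 (1986).
16. I. B. Bernstein, E. A. Frieman, M. D. Kruskal, and R. M. Kulsrud, Proc. R. Soc. A **244**, 17 (1958).
17. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003), Chap. 4 and Sec. 9.2.
18. R. J. McCann, Adv. Math. **128**, 153 (1997).
19. M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986).
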